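\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\hstar}{\mathbin{\hat{\star}}}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the inclusion theorem\\[2pt]
for the Moyal multiplier algebras of the spaces of type S}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Soloviev proved that, for $\alpha\ge\beta$, the Moyal multiplier
algebra of the Gel'fand-Shilov space $S^\beta_\alpha$ contains the
dual of its space of convolution multipliers. We derive this theorem
from one elementary estimate for the function
$e^{ipx}\varphi(x+\theta p/2)$. The proof covers all nontrivial
spaces with $\alpha\ge\beta\ge0$ and all antisymmetric matrices
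$\theta$. It uses neither the kernel theorem, nor reflexivity, nor the
structure theory of the undeformed multiplier spaces. The additional
inclusions for Fourier-invariant spaces and the description of
multipliers as limits of test functions follow in a few lines.
\end{abstract}

\section{Introduction and motivation}

Let $\theta$ be a real antisymmetric $d\times d$ matrix, possibly
singular, and let $\hat f(p)=\int f(x)e^{-ipx}dx$. The Moyal product
of two Schwartz functions is a superposition of twisted shifts,
\begin{equation}
f\star_\theta g=\frac1{(2\pi)^d}\int\hat f(p)\,\tau_pg\,dp,
\qquad (\tau_pg)(x)=e^{ipx}g(x+\tfrac12\theta p).
\label{1.1}
\end{equation}
It is associative and satisfies $f\star_\theta g=g\star_{-\theta}f$.
Its Fourier transform is $(2\pi)^{-d}\hat f\hstar_\theta\hat g$, where
$(v\hstar_\theta h)(q)=\int v(p)h(q-p)e^{\frac i2q\theta p}dp$ is the
twisted convolution. We often drop the subscript $\theta$.

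Antonets~\cite{A} and Gracia-Bond\'ia and V\'arilly~\cite{GV}, among
others, extended this product by duality to the multipliers of the
Schwartz space. Soloviev showed that the spaces $S^\beta_\alpha$ with
$\alpha\ge\beta$ are also algebras under~\eqref{1.1}~\cite{S07}, and
introduced their multiplier algebras $\mathcal M_\theta$ and the
Fourier-transformed algebras $\mathcal C_\theta$~\cite{S11}. The main
theorem of~\cite{S11}, Theorem~6, asserts that
\begin{equation}
C'(S^\beta_\alpha)\subset\mathcal M_\theta(S^\beta_\alpha),\qquad
M'(S^\alpha_\beta)\subset\mathcal C_\theta(S^\alpha_\beta).
\label{1.2}
\end{equation}
Here $C'$ and $M'$ are the duals of the spaces of ordinary convolution
multipliers and of pointwise multipliers. Concretely, the first
consists of smooth functions of controlled growth and the second of
rapidly decreasing functionals.

The original proof first shows that the product of a test function
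with an \emph{arbitrary} functional lies in $C(S^\beta_\alpha)$ and
depends continuously on the functional. It then transposes this map
and uses reflexivity. It relies on Palamodov's description~\cite{P} of
$M$ and $C$ and on a computation of their duals. The second
proof~\cite{S12} keeps the transposition and obtains the intermediate
result from the theory of nuclear tensor products, given that
$e^{-\frac i2q\theta p}$ is a pointwise multiplier in $2d$ variables.
Spaces defined by general sequences are treated
in~\cite{S19a,S19b,S20}; the argument of~\cite{S19b} depends on the
equality $S^b_a=S^b\cap S_a$. In~\cite{S21}, a result of that series
is combined with a description of the convolutor spaces to obtain
continuous inclusions. For $\beta>0$, the assertion about smooth
functions can also be deduced from the continuity theorem of
Abdeljawad, Cappiello, and Toft~\cite{ACT} (see also~\cite{CT}) for
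pseudodifferential operators of infinite order, applied to the symbol
$u(x+\theta p/2)$.

Our proof has no intermediate theorem. It reads~\eqref{1.1} in two
ways. If $u$ is smooth, we shift $u$ and integrate against $\hat f$.
If $\hat u$ decreases rapidly, we shift $f$ and apply $\hat u$:
\[
(f\star u)(x)=\frac1{(2\pi)^d}\int\hat f(p)(\tau_pu)(x)\,dp,\qquad
(u\star f)(x)=\frac1{(2\pi)^d}\langle\hat u(p),(\tau_pf)(x)\rangle .
\]
In both cases the same estimate produces a decreasing factor of fixed
rate and an increasing factor whose rate can be made as small as we
please. The ingredients are familiar. Integration by parts in $p$ with
$x$ as a parameter is the usual way to prove continuity of
pseudodifferential operators such as those in~\cite{CT,ACT}.
Functionals are applied to twisted shifts in~\cite{GV,S11,S12}, and
Proposition~3.2 of~\cite{S21} estimates such an expression directly
for the undeformed convolution. What we add is that a single bound for
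$(\tau_p\varphi)(x)$, viewed as a function of $p$, gives the whole
theorem.

Sec.~II contains the definitions, Sec.~III the estimate, and Sec.~IV
the proof of~\eqref{1.2}. In Sec.~V, which that proof does not need,
we also recover Theorems~7 and~3 of~\cite{S11}. A few comments are
collected in Sec.~VI.

\section{The spaces of type S and their multipliers}

Let $|x|=\max_j|x_j|$ for vectors and $|n|=\sum_jn_j$ for
multiindices. For $\gamma\ge0$ we use the standard weight
(cf.~\cite{S21}, Sec.~2)
\[
w_\gamma(x)=\sup_{N=0,1,\dots}|x|^N/N!^\gamma .
\]
It is at least $1$ and nondecreasing in $|x|$, and $1/w_\gamma$ is
integrable. Since $|x+y|\le2\max(|x|,|y|)$ and $(2N)!\le4^NN!^2$,
\begin{equation}
w_\gamma(x+y)\le w_\gamma(2x)\,w_\gamma(2y),\qquad
w_\gamma(x)^2\le w_\gamma(2^\gamma x).
\label{2.1}
\end{equation}
For $A,B>0$, the Banach spaces $S^{\beta,B}_{\alpha,A}$ (upper sign)
and $E^{\beta,B}_{\alpha,A}$ (lower sign) consist of the smooth
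functions with finite norm
\[
\|u\|_{\pm A,B}=\sup_{x,n}
\frac{|\partial^nu(x)|}{B^{|n|}|n|!^\beta}\,w_\alpha(x/A)^{\pm1},
\]
and $S^\beta_\alpha$ is the inductive limit of the spaces
$S^{\beta,B}_{\alpha,A}$. In~\cite{S11}, $n^{\beta n}$ and
$e^{|x|^{1/\alpha}}$ stand in place of $|n|!^\beta$ and $w_\alpha(x)$.
This only rescales $A$ and $B$, because
$e^{-|n|}n^n\le|n|!\le d^{|n|}n^n$ and
$\frac12e^{s/2}\le\sup_Ns^N/N!\le e^s$ for $s\ge0$. The weight $w_0$
equals $1$ on the unit cube and $\infty$ outside it. We put
$0\cdot\infty=1/\infty=0$. Thus $S^{\alpha,A}_{0,B}$ consists of
functions supported in the cube $|p|\le B$, and $E^{\alpha,A}_{0,B}$
is a space of functions on that cube.

Throughout, $\alpha\ge\beta\ge0$ and $S^\beta_\alpha\ne\{0\}$. We take
three classical facts from Chap.~IV of~\cite{GS}:
\begin{itemize}
\item nontriviality implies $\alpha+\beta\ge1$;
\item the Fourier transform is a topological isomorphism between
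$S^\beta_\alpha$ and $S^\alpha_\beta$;
\item a bounded set in either space is bounded in one of the Banach
spaces defining it.
\end{itemize}

The proof in Sec.~IV begins by showing that $\star$ is a separately
continuous multiplication on $S^\beta_\alpha$. For
$u\in(S^\beta_\alpha)'$ and $f,g\in S^\beta_\alpha$, one then sets
\[
\langle u\star f,g\rangle=\langle u,f\star g\rangle,\qquad
\langle f\star u,g\rangle=\langle u,g\star f\rangle .
\]
The algebra $\mathcal M_\theta(S^\beta_\alpha)$ consists of those $u$
for which both products lie in $S^\beta_\alpha$ for every $f$. The
Fourier transform $\langle\hat u,h\rangle=\langle u,\hat h\rangle$
carries these definitions over to $\hstar$, and it maps
$\mathcal M_\theta(S^\beta_\alpha)$ onto the algebra
$\mathcal C_\theta(S^\alpha_\beta)$ of twisted convolution multipliers.

For a space $E$ of type $S$, let $\mathcal L(E)$ be its algebra of
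continuous operators with the topology of bounded convergence. The
spaces $M(E)$ and $C(E)$ are the closures in $\mathcal L(E)$ of the
operators of pointwise multiplication and of convolution by elements
of $E$. Functionals in their duals $M'(E)$ and $C'(E)$ act on $E$ by
restriction.

\section{Smoothness and growth properties of twisted shifts}

For a smooth function $h$ of the variable $p$, put
\[
[h]_A(p)=\sup_k\frac{|\partial^kh(p)|}{A^{|k|}|k|!^\alpha},\qquad
N_{\pm B,A}(h)=\sup_p\,[h]_A(p)\,w_\beta(p/B)^{\pm1}.
\]
Thus $N_{B,A}$ and $N_{-B,A}$ are the norms of
$S^{\alpha,A}_{\beta,B}$ and $E^{\alpha,A}_{\beta,B}$. We have
\begin{equation}
[h_1h_2]_{A_1+A_2}\le[h_1]_{A_1}[h_2]_{A_2},\qquad
[e^{ipx}]_A=w_\alpha(x/A).
\label{3.1}
\end{equation}
The first relation is the Leibniz rule combined with
$|l|!\,|k-l|!\le|k|!$, and the second is the definition of $w_\alpha$.
If $[h]_A$ is integrable, then integration by parts gives
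$|x^k\int e^{ipx}h\,dp|\le\int|\partial^kh|\,dp$ for every $k$, whence
\begin{equation}
\Bigl|\int e^{ipx}h(p)\,dp\Bigr|\le
\frac1{w_\alpha(x/A)}\int[h]_A(p)\,dp .
\label{3.2}
\end{equation}
We write $t=1+\sum_{i,j}|\theta^{ij}|$.

\medskip
{\bf Lemma 1:} {\it Let $\sigma=\pm1$, $D\ge1$, and $R\ge tD$. Suppose
that $|\partial^n\varphi(x)|\le B^{|n|}|n|!^\beta w_\alpha(x/R)^\sigma$
for all $n$ and $x$. Then
$\partial_x^n(\tau_p\varphi)(x)=e^{ipx}h_{n,x}(p)$, where
\begin{equation}
[h_{n,x}]_H(p)\le B_1^{|n|}|n|!^\beta\,
w_\beta(p/D)^2\,w_\alpha(2^\sigma x/R)^\sigma .
\label{3.3}
\end{equation}
The constants $H=1+2^\beta Bt$ and $B_1=2D+2^\beta B$ do not depend
on $R$.

Proof.} Put $y=x+\frac12\theta p$. By the Leibniz rule,
\[
h_{n,x}(p)=\sum_{m+l=n}\binom nm(ip)^m(\partial^l\varphi)(y).
\]
For $k\le m$, the inequality $\alpha+\beta\ge1$ and the definition of
$w_\beta$ give
\[
|\partial^kp^m|\le2^{|m|}|k|!\,|p|^{|m-k|}
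\le2^{|m|}|k|!^{\alpha+\beta}D^{|m-k|}|m-k|!^\beta w_\beta(p/D).
\]
The other derivatives vanish, so
$[p^m]_1\le(2D)^{|m|}|m|!^\beta w_\beta(p/D)$. By the chain rule,
\[
|\partial_p^k(\partial^l\varphi)(y)|\le
t^{|k|}B^{|k+l|}|k+l|!^\beta w_\alpha(y/R)^\sigma .
\]
As $|k+l|!\le2^{|k+l|}|k|!\,|l|!$ and $\beta\le\alpha$, this yields
$[(\partial^l\varphi)(y)]_{H-1}\le
(2^\beta B)^{|l|}|l|!^\beta w_\alpha(y/R)^\sigma$. We multiply the two
bounds by means of~\eqref{3.1} and sum by the binomial formula:
\[
[h_{n,x}]_H(p)\le
B_1^{|n|}|n|!^\beta\,w_\beta(p/D)\,w_\alpha(y/R)^\sigma .
\]
Finally, $w_\alpha(\theta p/R)\le w_\beta(p/D)$, because $R\ge tD$ and
$\beta\le\alpha$. Hence, by~\eqref{2.1},
\[
w_\alpha(y/R)\le w_\alpha(2x/R)\,w_\beta(p/D),\qquad
w_\alpha(x/(2R))\le w_\alpha(y/R)\,w_\beta(p/D).
\]
These inequalities give~\eqref{3.3} for $\sigma=1$ and $\sigma=-1$,
respectively. \hfill$\square$

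\section{Which functionals are Moyal multipliers?}

In~\cite{S11}, the left-hand sides of~\eqref{1.2} are identified with
the spaces in (a) and (b) below. To be independent of this
identification, we prove the inclusions in both forms.

\medskip
{\bf Theorem 1} (Soloviev): {\it For $\alpha\ge\beta$ and every
$\theta$,
\begin{itemize}
\item[\rm(a)] $\bigcup_B\bigcap_AE^{\beta,B}_{\alpha,A}\subset
\mathcal M_\theta(S^\beta_\alpha)$;
\item[\rm(b)] $\bigcup_B\bigcap_A(E^{\alpha,A}_{\beta,B})'\subset
\mathcal C_\theta(S^\alpha_\beta)$;
\item[\rm(c)] $M'(S^\alpha_\beta)\subset\mathcal C_\theta(S^\alpha_\beta)$
and $C'(S^\beta_\alpha)\subset\mathcal M_\theta(S^\beta_\alpha)$.
\end{itemize}

Proof.} Reversing the order of the factors amounts to changing the
sign of $\theta$, so in each case it suffices to treat one of the two
products. Fix $f\in S^\beta_\alpha$.

(a) Let $\|u\|_{-R,B}<\infty$ for some $B$ and all $R$, and put
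\[
F(x)=(2\pi)^{-d}\int\hat f(p)\,(\tau_pu)(x)\,dp .
\]
Since $\hat f\in S^\alpha_\beta$, two applications of the second
inequality in~\eqref{2.1} give $[\hat f]_A\le Cw_\beta(p/D)^{-3}$ for
some $C$, $A$, and $D\ge1$. For every $R\ge tD$, Lemma~1 with
$\sigma=1$, applied to $u$, shows that
\begin{equation}
[\hat fh_{n,x}]_{A+H}(p)\le C\|u\|_{-R,B}\,B_1^{|n|}|n|!^\beta\,
\frac{w_\alpha(2x/R)}{w_\beta(p/D)} .
\label{4.1}
\end{equation}
We may therefore differentiate under the integral sign, and
by~\eqref{3.2},
\[
|\partial^nF(x)|\le C'\|u\|_{-R,B}\,B_1^{|n|}|n|!^\beta\,
\frac{w_\alpha(2x/R)}{w_\alpha(x/(A+H))} .
\]
If also $R\ge2^{\alpha+1}(A+H)$, then the denominator is at least the
square of the numerator. Hence $F\in S^\beta_\alpha$ and
\begin{equation}
\|F\|_{R/2,B_1}\le C'\|u\|_{-R,B}.
\label{4.2}
\end{equation}
For $u\in S^\beta_\alpha$ we have $F=f\star u$, so~\eqref{4.2} shows in
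passing that $\star$ is a separately continuous multiplication on
$S^\beta_\alpha$. For general $u$ and any $g\in S^\beta_\alpha$, the
substitution $y=x+\frac12\theta p$ and the identity $p\theta p=0$ give
\begin{equation}
\int u\,(g\star f)\,dy=\frac1{(2\pi)^d}\iint
u(y)\hat f(p)e^{ipy}g(y-\tfrac12\theta p)\,dp\,dy=\int Fg\,dx .
\label{4.3}
\end{equation}
The double integral converges absolutely by~\eqref{4.1} with $n=0$ and
$R$ large. Thus $f\star u=F\in S^\beta_\alpha$.

(b) Let $v=\hat u$ belong to the space in (b). We use only that, for
some $B_0$ and every $A$,
\begin{equation}
|\langle v,h\rangle|\le C_AN_{-B_0,A}(h),\qquad h\in S^\alpha_\beta .
\label{4.4}
\end{equation}
Let $D=\max(1,2^\beta B_0)$, choose $B$ and $R\ge tD$ with
$\|f\|_{R,B}<\infty$, and put $A=2^{\alpha+1}R$. By~\eqref{2.1},
$w_\beta(p/D)^2\le w_\beta(p/B_0)$ and
$w_\alpha(x/A)^2\le w_\alpha(x/(2R))$. Write $K_x(p)=(\tau_pf)(x)$.
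Lemma~1 with $\sigma=-1$, applied to $f$, and~\eqref{3.1} yield
\begin{equation}
N_{-B_0,A+H}(\partial_x^nK_x)\le\|f\|_{R,B}\,B_1^{|n|}|n|!^\beta\,
\frac{w_\alpha(x/A)}{w_\alpha(x/(2R))}
\le\|f\|_{R,B}\,\frac{B_1^{|n|}|n|!^\beta}{w_\alpha(x/A)} .
\label{4.5}
\end{equation}
Each pointwise derivative $\partial^n_xK_x$ is thus bounded, uniformly
in $x$, in the Banach space $X=E^{\alpha,A+H}_{\beta,B_0}$. By Taylor's
formula, $x\mapsto K_x$ is a smooth $X$-valued function with these
derivatives. By~\eqref{4.4} and the Hahn-Banach theorem, $v$ extends
continuously to $X$ from the test functions lying in $X$.
Then~\eqref{4.5} says that $G(x)=\langle v,K_x\rangle$ belongs to
$S^\beta_\alpha$.

It remains to identify $G$. Formula~\eqref{4.3}, applied to a plane
wave and with $-\theta$ in place of $\theta$, reads
$\int e^{ipy}(f\star g)(y)\,dy=\int K_x(p)g(x)\,dx$. The last integral
converges in $X$ by~\eqref{4.5}, and so
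\[
(2\pi)^d\langle u,f\star g\rangle
=\Bigl\langle v,\int K_x\,g(x)\,dx\Bigr\rangle=\int Gg\,dx,
\qquad g\in S^\beta_\alpha .
\]
Thus $u\star f=(2\pi)^{-d}G\in S^\beta_\alpha$, which proves (b).

(c) Let $v\in M'(S^\alpha_\beta)$. By the definition of the operator
topology, $|\langle v,h\rangle|\le\sup_{g\in Q}P(hg)$ for all
$h\in S^\alpha_\beta$, where $P$ is a continuous seminorm on
$S^\alpha_\beta$ and $Q$ is a bounded set. By~\eqref{2.1}, there are
$C$, $A_0$, $B_0$ such that $[g]_{A_0}\le Cw_\beta(p/B_0)^{-2}$ for all
$g\in Q$. For every $A$, the continuity of $P$ and~\eqref{3.1} give
\[
P(hg)\le C_AN_{B_0,A+A_0}(hg)\le C_AC\,N_{-B_0,A}(h).
\]
So $v$ satisfies~\eqref{4.4} and lies in
$\mathcal C_\theta(S^\alpha_\beta)$. The Fourier transform turns
convolution operators into multiplication operators. Therefore
$u\in C'(S^\beta_\alpha)$ implies $\hat u\in M'(S^\alpha_\beta)$, and
the second inclusion follows from the first. \hfill$\square$

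\section{Fourier-invariant spaces and approximation of multipliers}

The next two statements are Theorems~7 and~3 of~\cite{S11}. The
algebraic steps in their proofs come from that paper. The analytic
steps are now supplied by Theorem~1 and~\eqref{4.2}.

\medskip
{\bf Theorem 2:} {\it Let $\beta\ge1/2$, let $\theta$ be invertible,
and put $\theta'=-4\theta^{-1}$. Then
$\mathcal M_\theta(S^\beta_\beta)$ and
$\mathcal C_{\theta'}(S^\beta_\beta)$ coincide as sets. Each of
$\mathcal M_\theta(S^\beta_\beta)$ and
$\mathcal C_\theta(S^\beta_\beta)$ contains all the spaces on the
left-hand sides in Theorem~1 with $\alpha=\beta$.

Proof.} The formula $\tilde g(\xi)=\hat g(2\theta^{-1}\xi)$ defines a
bijection $g\mapsto\tilde g$ of $S^\beta_\beta$. For
$u\in S^\beta_\beta$, substituting $y=x-\frac12\theta p$ in the
integral~\eqref{1.1} for $g\star_{-\theta}u$ gives
\[
u\star_\theta g=(\pi^d\det\theta)^{-1}\,u\hstar_{\theta'}\tilde g .
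\]
Both sides are weakly continuous in $u$, and $S^\beta_\beta$ is weakly
dense in its dual, so the equality holds for all
$u\in(S^\beta_\beta)'$. Together with the same equality for $-\theta$,
it proves that $\mathcal M_\theta=\mathcal C_{\theta'}$. Since
$(\theta')'=\theta$, also $\mathcal C_\theta=\mathcal M_{\theta'}$. Now
apply Theorem~1 to $\theta$ and $\theta'$. \hfill$\square$

\medskip
{\bf Theorem 3:} {\it Let $\alpha\ge\beta$. The formula $Uf=u\star f$
defines a bijection from the set of $u\in(S^\beta_\alpha)'$ with
$u\star S^\beta_\alpha\subset S^\beta_\alpha$ onto the closure in
$\mathcal L(S^\beta_\alpha)$ of the operators $f\mapsto g\star f$,
$g\in S^\beta_\alpha$. The same holds for right multiplication.

Proof.} Choose $\chi\in S^{\beta,B}_{\alpha,A}$ with $\chi(0)=1$ and
put $\chi_\nu(x)=\chi(x/\nu)$. Then $|\chi_\nu(x)-1|\le C|x|/\nu$, and
each differentiation contributes a factor $1/\nu$. Hence
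$\|\chi_\nu-1\|_{-R,B}=O(1/\nu)$ for every $R$. The constants
in~\eqref{4.2} can be chosen uniformly for $f$ in a bounded set, and
$f\star1=f$. Therefore $f\star\chi_\nu\to f$ uniformly on bounded sets,
and likewise $\chi_\nu\star f\to f$.

The operator $U$ is continuous into the weak dual, so its graph is
closed. It belongs to $\mathcal L(S^\beta_\alpha)$ by the closed graph
theorem for countable inductive limits of Banach spaces~\cite{MV}. It
is the limit of the operators
$f\mapsto U(\chi_\nu\star f)=(U\chi_\nu)\star f$. It also determines
$u$, since $\langle u,f\rangle=\lim_\nu\langle Uf,\chi_\nu\rangle$.
Conversely, any $T$ in the closure satisfies
$T(f\star g)=(Tf)\star g$. Put $\langle u,f\rangle=\int Tf\,dx$.
Formula~\eqref{4.3} for the constant function $1$ gives
$\langle u,f\star g\rangle=\int(Tf)\,g\,dx$, that is, $u\star f=Tf$.
Changing the sign of $\theta$ gives the statement for right
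multiplication. \hfill$\square$

\section{Concluding remarks}

The inequalities $\alpha\ge\beta$ and $\alpha+\beta\ge1$ enter the
proof of Theorem~1 only through Lemma~1. The first lets the shift by
$\theta p/2$ respect the smoothness and the weight in the variable $p$.
The second controls the derivatives of $p^m$. No cutoff functions occur
and $\theta$ is never inverted in that proof, so analytic test
functions, the endpoint $\beta=0$, and singular $\theta$ need no
separate treatment. Theorem~5 of~\cite{S11}, on products with an
arbitrary functional, is of independent interest, but the inclusions
do not require it and we have not reproved it.

\end{document}
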